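\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quantum State Reconstruction from Position Measurements in One Dimension: Uniqueness, Non-Uniqueness, and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle moves in a known one-dimensional potential, and its position distribution is recorded at all times. We prove that these data determine the density matrix whenever the Hamiltonian is bounded below, whatever its spectral type. Uniqueness persists for potentials of size $o(|x|)$ and fails for $-\varepsilon|x|$. For bounded potentials we obtain a local H\"older stability estimate whose exponent does not depend on the potential.
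\end{abstract}

\noindent{\footnotesize Keywords: quantum state tomography, Pauli problem, uniqueness, stability, Schr\"odinger operators, Weyl solutions}

\section{Introduction}
For a material particle, position is often the only observable that can be measured directly. One position distribution says little about the quantum state, so one lets the particle move and repeats the measurement after different delays. States of vibrating molecules \cite{DWM} and of free atoms \cite{KPM} have been reconstructed on this principle. For free or harmonic motion the data form the Radon transform of the Wigner function, and therefore determine the density matrix \cite{VR}. For other potentials there is no such description.

The question whether the method works in an arbitrary one-dimensional potential was taken up by Leonhardt and Raymer \cite{LR}. They found an inversion formula for bound states, which was formally extended to scattering states in \cite{LS}. These arguments rest on the asymptotics of individual eigenfunctions. To our knowledge, uniqueness for a general potential has remained open.

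More is known for pure states, where the question is a dynamical form of Pauli's problem. Jaming proved uniqueness for the free evolution \cite{J14} and asked whether it holds in the presence of a potential \cite{J25}. Pineau, Ramos and Taylor \cite{PRT} recently showed that it does for $V\in L^1_tL^\infty_x+L^2_{t,x}$, even on a short time interval, and that it fails in higher dimensions. For static potentials their class is $L^2+L^\infty$, which excludes confining potentials. Their theorem has no analogue for mixed states: if $V=0$, a bounded time interval gives only a limited range of angles, and this does not suffice \cite{KS}.

To state the problem, let $I=(a,b)$ with $-\infty\le a<b\le\infty$, let $V\in L^1_{\rm loc}(I)$ be real, and let $H$ be a self-adjoint realization of
\[
\tau=-\frac{d^2}{dx^2}+V
\]
in $L^2(I)$ with separated boundary conditions. An operator $\rho$ in the trace class $\Sch_1$ has a position density $p_\rho\in L^1(I)$, defined by $\int f p_\rho\,dx=\tr(f\rho)$ for $f\in L^\infty(I)$. We call $\rho$ a density matrix if $\rho\ge0$ and $\tr\rho=1$. The forward operator is
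\begin{equation}\label{eq:T}
(T\rho)(t,x)=p_{e^{-itH}\rho e^{itH}}(x),\qquad t\in\R,\ x\in I,
\end{equation}
and we ask when $T$ is injective.

Our starting point is the analysis of electron microscopy data by Shi, Ropers and Hohage \cite{SRH}. There a Fourier transform in the control parameter separates the diagonals of the density matrix, and a second transform along each diagonal reduces the problem to a scalar multiplier. Holomorphy then yields uniqueness. Here time is the control parameter, the diagonals become spectral subspaces of the commutator with $H$, and the second transform is integration against Weyl solutions. The multiplier is no longer explicit, but it is monotone, and this is enough. We also use the classical commutator formula for triangular kernels \cite{GL}. Cutting a two-variable solution along the diagonal is a step in \cite{PRT} as well.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:uniq} derives the factorization and proves uniqueness for semibounded Hamiltonians. Potentials that are unbounded below are treated in Section~\ref{sec:unb}, and stability in Section~\ref{sec:stab}.

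\section{Main results}\label{sec:main}
The first theorem needs no assumption on the smoothness or growth of the potential, on the spectrum, or on the state.

\begin{theorem}[uniqueness]\label{th:uniq}
Let $V\in L^1_{\rm loc}(I)$, suppose that $\tau$ is bounded below on compactly supported functions, and let $H$ be the Friedrichs extension. Then $T$ is injective on $\Sch_1$.
\end{theorem}

On $I=\R$ there is no other self-adjoint extension. The theorem covers anharmonic oscillators, boxes, radial Coulomb problems, and periodic, quasi-periodic and bounded random potentials. For operators of rank one it says that $u,v\in L^2(I)$ agree up to a constant phase if $|e^{-itH}u|=|e^{-itH}v|$ for all $t$. This answers Jaming's question for every semibounded Hamiltonian on the line.

The lower bound can be relaxed, but only up to linear growth. In the next two theorems $\tau$ is in the limit point case at $\pm\infty$, so $H$ is again unique.

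\begin{theorem}[uniqueness for sublinear potentials]\label{th:sub}
Let $V\in L^\infty_{\rm loc}(\R)$. Suppose that on each of the two half-lines $V$ is either bounded below or $o(|x|)$ at infinity. Then $T$ is injective on $\Sch_1$.
\end{theorem}

\begin{theorem}[non-uniqueness at linear growth]\label{th:non}
Let $V(x)=-\varepsilon|x|$ on $\R$ with $\varepsilon>0$. There are density matrices $\rho^{(1)},\rho^{(2)}$ with orthogonal ranges such that $T\rho^{(1)}=T\rho^{(2)}$.
\end{theorem}

For stability we identify operators with their integral kernels and measure the data in the norm
\[
\|y\|_\Y=\int_\R\|y(t,\cdot)\|_{L^1}\,\frac{dt}{1+t^2}.
\]

\begin{theorem}[H\"older stability for bounded potentials]\label{th:stab}
Let $I=\R$ and $|V|\le M$, and let $J$ be a bounded interval. All density matrices with kinetic energy $\tr(-\partial_x^2\rho^{(j)})\le\mathcal E$ satisfy
\[
\|\rho^{(1)}-\rho^{(2)}\|_{L^2(J\times J)}\le C\,\|T\rho^{(1)}-T\rho^{(2)}\|_\Y^{1/81},
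\]
where $C$ depends only on $M$, $\mathcal E$ and $|J|$.
\end{theorem}

Times $|t|>t_0$ contribute at most $4/t_0$ to the norm on the right. Hence any reconstruction that respects the energy bound, and reproduces the true densities for $|t|\le t_0$ up to $\delta$ in $L^1$, has local error $O((\delta+1/t_0)^{1/81})$. No condition on level spacings enters. We have not tried to optimize the exponent.

\section{Uniqueness}\label{sec:uniq}
We first fix notation. Scalar products are linear in the second argument. Let $\Sch_2=L^2(I\times I)$ be the Hilbert--Schmidt class with norm $\|\cdot\|_2$. Define a self-adjoint operator $L$ on $\Sch_2$ by
\[
e^{-itL}A=e^{-itH}Ae^{itH}.
\]
Its spectral variable $\omega$ is an energy difference, so it labels the diagonals of $A$ in the energy representation. For $\varphi\in C_c^\infty(\R)$ and $\rho\in\Sch_1$ we have
\begin{equation}\label{eq:avg}
\varphi(L)\rho=\int\check\varphi(t)e^{-itL}\rho\,dt\in\Sch_1,\qquad
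p_{\varphi(L)\rho}=\int\check\varphi(t)(T\rho)(t,\cdot)\,dt,
\end{equation}
where $\check\varphi(t)=\frac1{2\pi}\int e^{it\omega}\varphi(\omega)\,d\omega$. The lower triangular part of $A\in\Sch_2$ is given by
\[
(\Pi A)g(x)=\int_a^xA(x,y)g(y)\,dy .
\]
This does not require $g$ to be square integrable near $b$, and
\begin{equation}\label{eq:tri}
\|(\Pi A)g\|_{L^2(a,x)}\le\|A\|_{L^2((a,x)^2)}\|g\|_{L^2(a,x)} .
\end{equation}
The first factor on the right tends to $0$ as $x\to a$.

We call $g$ \emph{admissible} if for each $c\in I$ it agrees on $(a,c)$ with an element of $D(H)$. Let $H_c$ be the realization of $\tau$ on $(a,c)$ with the boundary condition of $H$ at $a$ and a Dirichlet condition at $c$. We use three facts from Sturm--Liouville theory; see \cite[Ch.~9]{Te} for the first two and \cite{NZ} for the third.
\begin{enumerate}
\item[(F1)] If $u,w\in L^2_{\rm loc}$ and $\langle\tau f,u\rangle=\langle f,w\rangle$ for all compactly supported $f\in D(H)$, then $u,u'$ are locally absolutely continuous and $\tau u=w$.
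\item[(F2)] For $z\notin\sigma(H_c)$ there is a unique admissible solution of $\tau\psi_z=z\psi_z$ with $\psi_z(c)=1$. The unitary eigenfunction transform of $H_c$ maps $\psi_z$ to $(\lambda-z)^{-1}$. Thus for $h\in L^2(a,c)$ the function $z\mapsto\int_a^ch\psi_z\,dx$ is a Stieltjes transform. It is holomorphic off $\sigma(H_c)$ and vanishes identically only if $h=0$.
\item[(F3)] Friedrichs extensions have separated boundary conditions, given by the principal solutions. If $H_c$ is a Friedrichs extension and $z<\inf\sigma(H_c)$, then $\psi_z>0$ on $(a,c]$ and $\int_a^c\psi_z^{-2}dx=\infty$. A function $u$ with $u,\tau u\in L^2(a,c)$ satisfies the boundary condition at $a$ if and only if $\psi_zu'-\psi_z'u\to0$ there.
\end{enumerate}

The data enter through the following identity.

\begin{lemma}\label{le:comm}
Let $\rho\in\Sch_1$, $\varphi\in C_c^\infty(\R)$ and $A=\varphi(L)\rho$. For admissible $g$ and compactly supported $f\in D(H)$,
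\begin{equation}\label{eq:comm}
\langle\tau f,(\Pi A)g\rangle-\langle f,(\Pi A)\tau g+(\Pi LA)g\rangle=2\int p_A\,(\bar fg)'\,dx .
\end{equation}
\end{lemma}

\begin{proof}
First take $A=|u\rangle\langle v|$ with $u,v\in D(H)$, so that $LA=|Hu\rangle\langle v|-|u\rangle\langle Hv|$ and $p_A=u\bar v$. The left hand side equals
\[
\iint_{y<x}\Big[(\bar fu'-\bar f'u)'(x)\,(\bar vg)(y)+(\bar fu)(x)\,(\bar vg'-\bar v'g)'(y)\Big]\,dx\,dy .
\]
Integrate the first term in $x$ and the second in $y$. There is no contribution from $b$ because $f$ has compact support, and none from $a$ because $v$ and $g$ satisfy the boundary condition. We obtain
\[
\int\big[u\bar v(\bar fg)'-\bar fg(u\bar v)'\big]\,dx=2\int u\bar v(\bar fg)'\,dx .
\]
Apply this to $e^{-itL}|u\rangle\langle v|$ and integrate against $\check\varphi$. This proves the lemma for $\rho=|u\rangle\langle v|$. Such operators span a dense subspace of $\Sch_1$, and both sides are continuous in $\rho\in\Sch_1$, since $(\bar fg)'$ is bounded.
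\end{proof}

Let $\Nul$ be the closure of $\ker T$ in $\Sch_2$. It is invariant under $e^{-itL}$, hence under all bounded Borel functions of $L$. For a bounded interval $\Delta$ put $\Nul_\Delta=1_\Delta(L)\Nul$. Given $A\in\Nul_\Delta$, choose $\varphi=1$ on $\Delta$ and approximate $A$ by elements of $\ker T$. Then \eqref{eq:avg}, \eqref{eq:comm} and (F1) give
\begin{equation}\label{eq:int}
\tau(\Pi A)g=(\Pi A)\tau g+(\Pi LA)g\qquad\text{for all admissible }g .
\end{equation}

\begin{lemma}\label{le:red}
Suppose that $\Pi\Nul_{[0,\Omega]}=\{0\}$ for all $\Omega>0$, both for $H$ and for its mirror image under $x\mapsto-x$. Then $T$ is injective.
\end{lemma}

\begin{proof}
The reflection preserves $\omega$ and exchanges the triangles $y<x$ and $y>x$. Hence $\Nul_{[0,\Omega]}=\{0\}$. Taking adjoints preserves $\Nul$ and replaces $\omega$ by $-\omega$, so $\Nul_{[-\Omega,0]}=\{0\}$ as well. Let $\Omega\to\infty$.
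\end{proof}

We come to the main step.

\begin{prop}[factorization]\label{pr:fac}
Let $H_c$ be a Friedrichs extension, $z<\inf\sigma(H_c)-\Omega$, and $A\in\Nul_{[0,\Omega]}$. There is a complex measure $\mu$ on $[0,\Omega]$ such that for all bounded Borel functions $\varphi$ and all $x\in(a,c]$,
\begin{equation}\label{eq:fac}
(\Pi\varphi(L)A)\psi_z(x)=\psi_z(x)\int m(x,\omega)\varphi(\omega)\,d\mu(\omega),
\qquad m(x,\omega):=\frac{\psi_{z+\omega}(x)}{\psi_z(x)} .
\end{equation}
Moreover, $m\ge1$ on $(a,c]\times[0,\Omega]$.
\end{prop}

\begin{proof}
By (F3), $\psi_z^2\,\partial_xm=-\omega\int_a^x\psi_z\psi_{z+\omega}\,dy\le0$. As $m(c,\omega)=1$, the last claim follows.

Denote the left hand side of \eqref{eq:fac} by $u_\varphi$. By \eqref{eq:int},
\[
(\tau-z)u_\varphi=u_{\omega\varphi}.
\]
The Wronskian $\psi_z^2(u_\varphi/\psi_z)'$ has the integrable derivative $-\psi_zu_{\omega\varphi}$, so it has a limit at $a$. If the limit were not zero, then $\int_a^c\psi_z^{-2}dx=\infty$ would force $|u_\varphi/\psi_z|\to\infty$ at $a$, contrary to \eqref{eq:tri}. Hence $u_\varphi$ satisfies the boundary condition at $a$.

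Evaluation at $c$ is continuous in the norm $\|u\|_{L^2(a,c)}+\|\tau u\|_{L^2(a,c)}$. By \eqref{eq:tri} and \eqref{eq:int}, $A'\mapsto(\Pi A')\psi_z(c)$ is therefore a bounded functional on $\Nul_{[0,\Omega]}$. The Riesz and spectral theorems provide a measure $\mu$ with $u_\varphi(c)=\int\varphi\,d\mu$ for all $\varphi$. Now
\[
r_\varphi:=u_\varphi-\int\psi_{z+\omega}\,\varphi(\omega)\,d\mu(\omega)
\]
lies in $D(H_c)$, and we have $(H_c-z)r_\varphi=r_{\omega\varphi}$ and $\|r_\varphi\|_{L^2(a,c)}\le C\sup_{[0,\Omega]}|\varphi|$. Consequently
\[
\|r_\varphi\|=\|(H_c-z)^{-n}r_{\omega^n\varphi}\|\le C\Big(\frac{\Omega}{\inf\sigma(H_c)-z}\Big)^n\sup|\varphi|\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{cor}\label{co:left}
If $H_c$ is a Friedrichs extension for every $c\in I$, then $\Pi\Nul_{[0,\Omega]}=\{0\}$.
\end{cor}

\begin{proof}
In \eqref{eq:fac} choose $\varphi$ with $|\varphi|=1$ and $\varphi\,d\mu=d|\mu|$. Since $m\ge1$, we get $u_\varphi\ge\|\mu\|\psi_z$ on $(a,c]$. By \eqref{eq:tri},
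\[
\|\mu\|\le\|\varphi(L)A\|_{L^2((a,x)^2)}\longrightarrow0\qquad\text{as }x\to a .
\]
So $\mu=0$. Taking $\varphi=1$ we find, for almost every $x\in(a,c)$, that
\[
\int_a^xA(x,y)\psi_z(y)\,dy=0\qquad\text{for all rational }z<\inf\sigma(H_c)-\Omega .
\]
After division by $\psi_z(x)$ the integral is holomorphic on the connected set $\C\setminus\sigma(H_x)$, and its zeros are not isolated. By (F2), $A(x,\cdot)=0$ on $(a,x)$. As $c$ was arbitrary, $\Pi A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
By (F3), Corollary~\ref{co:left} applies to $H$ and to its mirror image. Lemma~\ref{le:red} gives the result.
\end{proof}

\section{Potentials that are unbounded below}\label{sec:unb}
From now on $I=\R$ and $V$ is locally bounded. Let $s_\zeta(\cdot,y)$ solve $\tau s=\zeta s$ with $s(y)=0$ and $s'(y)=1$. It is entire of order $1/2$ in $\zeta$, and $s_\zeta(x,y)=-s_\zeta(y,x)$. If $h$ vanishes near $-\infty$, then
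\[
S_\zeta h(x)=\int_{-\infty}^xs_\zeta(x,y)h(y)\,dy
\]
is the only solution of $(\tau-\zeta)u=-h$ that vanishes near $-\infty$. On a bounded interval $S_\zeta$ is quasinilpotent, and
\begin{equation}\label{eq:series}
S_{\zeta+\omega}=\sum_{n\ge0}(-\omega)^nS_\zeta^{n+1},\qquad\omega\in\C .
\end{equation}

\subsection{Proof of Theorem \ref{th:sub}}
By Lemma~\ref{le:red} and Corollary~\ref{co:left} it suffices to prove $\Pi\Nul_{[0,\Omega]}=\{0\}$ when $V=o(|x|)$ at $-\infty$.

Let first $A\in\Nul_{\{0\}}$ and $z\notin\R$. By \eqref{eq:int}, $(\Pi A)\psi_z$ solves $\tau u=zu$. It is square integrable at $-\infty$, so it is a multiple of $\psi_z$. By \eqref{eq:tri} this multiple is zero, and (F2) gives $\Pi A=0$.

The intervals $[3\eta,5\eta]$, $\eta>0$, cover $(0,\infty)$. So it remains to consider $A\in\Nul_{[3\eta,5\eta]}$ with $\|A\|_2\le1$. Fix $c>0$ and put
\[
N=30(2c+1)/\eta,\qquad z=-\kappa^2,\qquad R=N\kappa^2 .
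\]
Constants below do not depend on $\kappa$. Because $V=o(|x|)$, for all large $\kappa$ we have
\begin{equation}\label{eq:forb}
0\le V-\zeta\le4\kappa^2\quad\text{on }[-R,c],\qquad\zeta\in[z,z+4\eta].
\end{equation}
For these $\zeta$ and $-R\le y\le x\le c$, the function $s_\zeta(x,y)$ is therefore nonnegative, increasing in $x$ and decreasing in $y$.

Let $h=1_{[-R,1-R]}$, $g=S_zh$, $A_n=(L-4\eta)^nA$ and $u_n=(\Pi A_n)g$. Then $\|A_n\|_2\le\eta^n$, and \eqref{eq:int} reads
\[
(\tau-z-4\eta)u_n=u_{n+1}-(\Pi A_n)h .
\]
With $S=S_{z+4\eta}$ on $L^2(-R,c)$, iteration gives $u_0=\sum_n(-1)^nS^{n+1}(\Pi A_n)h$. The kernel of $S$ is nonnegative, so \eqref{eq:series} implies $(2\eta)^n\|S^{n+1}\|\le\|S_{z+2\eta}\|$. Hence
\begin{equation}\label{eq:u0}
\|u_0\|_{L^2(-R,c)}\le2\|S_{z+2\eta}\|\le2(R+c)\,s_{z+2\eta}(c,-R).
\end{equation}

Let $\lambda_j$ be the Dirichlet eigenvalues on $(-R,c)$. By \eqref{eq:forb}, $0<\lambda_j-\zeta\le(\pi j/R)^2+4\kappa^2$. Hadamard's factorization, keeping only the terms $j\le\kappa R/\pi$, yields
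\[
-\partial_\zeta\log s_\zeta(c,-R)=\sum_j\frac1{\lambda_j-\zeta}\ge\frac{R}{20\kappa}=\frac{N\kappa}{20}.
\]
Again by \eqref{eq:forb}, the logarithmic derivatives of $s_z(x,y)$ in $x$ and $y$ have modulus at most $3\kappa$ when $x-y\ge1$. Our choice of $N$ now gives
\[
s_{z+2\eta}(c,-R)\le e^{-3\kappa(2c+1)}s_z(c,-R)\le s_z(-c,1-R)\le g(-c).
\]
So \eqref{eq:u0} becomes $\|(\Pi A)g\|_{L^2(-R,c)}\le C\kappa^2g(-c)$.

On $(-R,c)$ write $g=\alpha\,1_{(-c,c)}s_z(\cdot,-c)+r$ with $\alpha=g(c)/s_z(c,-c)$. On $(-R,-c)$ the function $r=g$ is increasing. On $(-c,c)$ it solves $\tau r=zr$ with boundary values $g(-c)$ and $0$, so it is nonnegative and convex there. Thus $0\le r\le g(-c)$ throughout, and
\[
\alpha=g'(-c)-r'(-c+0)\ge g(-c)/(2c).
\]
It follows that the $L^2(-c,c)$-valued function
\[
F(z)=(\Pi A)\big(1_{(-c,c)}s_z(\cdot,-c)\big)
\]
is $O(|z|)$ as $z\to-\infty$. It is entire of order at most $1/2$. It tends to $0$ as $z\to+\infty$, where $s_z=O(z^{-1/2})$. By the Phragm\'en--Lindel\"of principle in the upper and lower half-planes, $F$ is a polynomial, and so $F=0$. The functions $s_z(\cdot,-c)$ include the Dirichlet eigenbasis of $L^2(-c,c)$. Hence $\Pi A=0$ on $(-c,c)^2$ for every $c$. \qed

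\subsection{Proof of Theorem \ref{th:non}}
By scaling we may take $\varepsilon=1$. We construct $K\in\Sch_2$ that stays lower triangular for all times.

Let $e_0(\cdot,z)$ and $e_1(\cdot,z)$ be the even and odd solutions of $\tau e=ze$ with $e_0(0)=e_1'(0)=1$. Put $\mathcal A(z)=\Ai(e^{-i\pi/3}z)$ and $W=\mathcal A'/\mathcal A$. For $\Im z>0$ the solutions $\psi_z^\pm=e_0\pm W(z)e_1$ are square integrable at $\pm\infty$, because
\[
\psi^+_z(x)=\psi^-_z(-x)=\mathcal A(x+z)/\mathcal A(z),\qquad x\ge0.
\]
Take $\sqrt z$ in the closed first quadrant, and write $\langle E\rangle=1+|E|$ and $E_-=\max(-E,0)$. The following properties of Airy functions are standard \cite[Ch.~9]{NIST}. In $\Im z\ge0$ the function $\mathcal A$ has no zeros and $W(z)=i\sqrt z+O(1)$. For real $E$,
\begin{equation}\label{eq:airy}
v(E):=\Im W(E)=\frac{1/\pi}{\Ai(-E)^2+\Bi(-E)^2}\asymp\langle E\rangle^{1/2}e^{-\frac43E_-^{3/2}} .
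\end{equation}
The Neumann and Dirichlet expansions on the half-line show that $f\mapsto(\hat f_0,\hat f_1)$, with $\hat f_j(E)=\int fe_j(\cdot,E)\,dx$, diagonalizes $H$. It is unitary onto $L^2(w_0\,dE)\oplus L^2(w_1\,dE)$, where $w_1=v/2\pi$ and $w_0=w_1/|W|^2$.

For $j,l\in\{0,1\}$ set
\[
D(z)=\frac{e^{i\sqrt z}}{(1-i\sqrt z)^5},\qquad
k_{jl}(\omega,E)=(-1)^j\Im\big[D(E)W(E+\omega)^jW(E)^l\big],
\]
and define $K$ by
\[
\langle f,Kg\rangle=\sum_{j,l}\int_{-1}^1\int_\R k_{jl}(\omega,E)\,\overline{\hat f_j(E+\omega)}\,\hat g_l(E)\,dE\,d\omega .
\]
Since $D(E)$ is real for $E<0$, we have $|k_{jl}|\le C|D(E)|\langle E\rangle^{1/2}(v(E)+v(E+\omega))$ for all $E$. By \eqref{eq:airy}, the ratio $v(E+\omega)/v(E)$ and its inverse are at most $Ce^{2\sqrt{E_-}}$. Therefore
\[
\frac{k_{jl}(\omega,E)^2}{w_j(E+\omega)w_l(E)}\le C|D(E)|^2\langle E\rangle^3e^{2\sqrt{E_-}}\le C\langle E\rangle^{-2},
\]
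and $K\in\Sch_2$.

For $x$ in a bounded set and $\Im z\ge0$ we have $|\psi_z^+(x)|\le Ce^{-x\Im\sqrt z}$. For $x\ge0$ this holds because the logarithmic derivative is $W(x+z)=i\sqrt z+O(1)$. For $x\le0$ it follows from the usual bound $|e_0|+\langle z\rangle^{1/2}|e_1|\le Ce^{|x|\Im\sqrt z}$. Hence $\psi^-_{z+\omega}(x)\psi^+_z(y)$ is bounded for $\Im z\ge0$, $|\omega|\le1$, and $x\le y$ in a bounded set.

Put $K_t=e^{-itL}K$. If $f,g\in C_c(\R)$ are real and the support of $f$ lies to the left of that of $g$, then
\[
\langle f,K_tg\rangle=\int_{-1}^1e^{-it\omega}\Im\bigg[\int_\R D(E)\Big(\int f\psi^-_{E+\omega}\,dx\Big)\Big(\int g\psi^+_E\,dy\Big)dE\bigg]d\omega=0 .
\]
Indeed, the $E$-integrand is holomorphic and $O(|z|^{-5/2})$ in the upper half-plane, and continuous up to the boundary. Thus $K_t(x,y)=0$ for $x<y$. For each $s\in\R$ the operator $\rho=K_sK$ is of trace class, and
\[
(T\rho)(t,x)=\int K_{s+t}(x,y)K_t(y,x)\,dy=0 .
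\]

Suppose that $K_sK=0$ for all $s$. Then $K1_\Delta(H)K=0$ for all intervals $\Delta$. In the spectral representation $K$ has a $2\times2$ matrix kernel that is continuous near the diagonal. Shrinking $\Delta$ to a point $E$ shows that the value of this kernel at $(E,E)$ has square zero. But for $E<0$ it is invertible, since $k_{00}(0,E)=0$ and $k_{01}(0,E)=-k_{10}(0,E)=D(E)v(E)\ne0$.

So $\ker T\ne\{0\}$. Being closed under adjoints, $\ker T$ contains a nonzero self-adjoint operator, which has trace zero. Its positive and negative parts, divided by their common trace, are the required density matrices. \qed

\section{Stability}\label{sec:stab}
We may assume $M\ge1$ and $J=[0,c]$. Put $\rho=\rho^{(1)}-\rho^{(2)}$ and $\delta=\|T\rho\|_\Y$, and note that $\|\rho\|_2\le2$. The constants $C,c_0>0$ depend only on $M$, $\mathcal E$ and $c$. To avoid analytic continuation from the negative axis, we let $z$ run through the parabola
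\[
\Gamma=\{-\kappa^2:\Re\kappa=8\sqrt M\},
\]
which encloses $\sigma(H)$.

\subsection{Tools for the stability estimate}
Let $\zeta=-k^2$ with $\Re k>2\sqrt M$. The map $r\mapsto\int_{-\infty}^xe^{-2k(x-y)}(V-r^2)\,dy$ is a contraction of the ball $\|r\|_\infty\le\sqrt M/2$. Its fixed point, and that of the mirror image, give solutions of $\tau\psi=\zeta\psi$ of the form
\begin{equation}\label{eq:ric}
\psi_\zeta(x)=e^{\int_0^xq_-},\qquad\psi_\zeta^+(x)=e^{-\int_0^xq_+},\qquad|q_\pm-k|\le\sqrt M/2,
\end{equation}
with $q_\pm$ holomorphic in $k$. Put $G=1/(q_++q_-)$. The next lemma replaces the inequality $m\ge1$.

\begin{lemma}\label{le:mult}
Let $z=-\kappa^2\in\Gamma$, $\omega\ge0$, $\eta\in\C$ and $\ell=x-y\ge0$. Then
\[
|s_{z+\omega+\eta}(x,y)|\le Ce^{C|\eta|\ell-\lambda(\omega)\ell}\,\bigg|\frac{\psi_z(x)}{\psi_z(y)}\bigg|,\qquad\lambda(\omega):=\min\big(1,c_0\omega/|\kappa|^2\big).
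\]
\end{lemma}

\begin{proof}
It suffices to treat $\eta=0$, since the general case follows by inserting that bound into \eqref{eq:series}. Write $\zeta=z+\omega=-k^2$ with $\Re k\ge0$. As $\omega$ grows, $\Re k$ does not increase and $\Re k\,\Im k$ is constant.

If $\Re k\le4\sqrt M$, then the Volterra series in $V$ and the bound $|\sinh(k\ell)/k|\le\ell e^{\ell\Re k}$ give $|s_\zeta(x,y)|\le e^{5\sqrt M\ell}$. This suffices, because $|\psi_z(x)/\psi_z(y)|\ge e^{7\sqrt M\ell}$.

As long as $\Re k\ge4\sqrt M$, we have $|k|\asymp|\kappa|$ and $\omega\le3|\kappa|^2$. Let a dot denote $\partial_\zeta$. By \eqref{eq:ric} and Cauchy's estimate,
\[
|G|+|\dot q_-|\le C/|\kappa|,\qquad\Re G\ge c_0/|\kappa|^2 .
\]
The Riccati equations $q_-'=V-\zeta-q_-^2$ and $q_+'=q_+^2-V+\zeta$ imply $\dot q_-=-G-(G\dot q_-)'$; compare \cite{JM}. Hence $\Re\int_y^x\dot q_-\le(C-c_0\ell)/|\kappa|^2$. Integration in $\omega$ gives
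\[
|\psi_\zeta(x)/\psi_\zeta(y)|\le Ce^{-c_0\omega\ell/|\kappa|^2}|\psi_z(x)/\psi_z(y)| .
\]
Finally, $s_\zeta(x,y)=G(y)\big(e^{\int_y^xq_-}-e^{-\int_y^xq_+}\big)$ has modulus at most $C|\psi_\zeta(x)/\psi_\zeta(y)|$.
\end{proof}

For $R\ge2$ choose $\varphi\in C_c^\infty(\R)$ with values in $[0,1]$ and support in $[-1/R,2R]$ such that
\[
\varphi(\omega)+\varphi(-\omega)=1\ \text{ for }|\omega|\le R,\qquad\int|\varphi'|\,d\omega\le2,\qquad|\varphi^{(j)}|\le CR^j\ \ (j\le2).
\]
Put $A=\varphi(L)\rho$ and $\epsilon=R^{-1/2}+R^4\delta$.

\begin{lemma}\label{le:quant}
For $z=-\kappa^2\in\Gamma$ we have $\|(\Pi A)\psi_z\|_{L^2(J)}\le C|\kappa|^3\epsilon$.
\end{lemma}

\begin{proof}
Let $g(x)=\chi(x/R)\psi_z(x)$, where $\chi$ is smooth, equals $0$ on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Since $\|\psi_z-g\|_{L^2}\le Ce^{-R}$, it suffices to bound $(\Pi A)g(x)$ for $x\in J$. The function $h=-(\tau-z)g$ satisfies
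\[
|h|\le C|\kappa|R^{-1}|\psi_z|\,1_{[-2R,-R]} .
\]
Let $A_n=L^nA$ and $u_n=(\Pi A_n)g$. The kinetic energies stay below $\mathcal E+2M$ for all times, so $p_{A_n}'\in L^1$. Lemma~\ref{le:comm} gives $(\tau-z)u_n=u_{n+1}-(\Pi A_n)h-2p_{A_n}'g$, and iteration yields
\[
u_0=\sum_n(-1)^nS_z^{n+1}(\Pi A_n)h+2\sum_n(-1)^nS_z^{n+1}(p_{A_n}'g)=:U_1+U_2 .
\]
In $U_1$ insert $A_n=\int(\omega^n\varphi)'\,1_{[\omega,\infty)}(L)\rho\,d\omega$. In $U_2$ integrate by parts and use \eqref{eq:avg}. The series \eqref{eq:series} converges locally uniformly in $\omega\in\C$, together with the $y$-derivative of its kernel. Summing it, we obtain
\[
|U_1(x)|\le\|\rho\|_2\int\|\partial_\omega B_\omega\|_2\,d\omega,\qquad
U_2(x)=-2\int_\R\int_{-2R}^x\check Q(t,y)(T\rho)(t,y)\,dy\,dt,
\]
where
\[
B_\omega(y,y')=\varphi(\omega)s_{z+\omega}(x,y)h(y')1_{y'<y<x},\qquad
Q(\omega,y)=\varphi(\omega)\,\partial_y\big[s_{z+\omega}(x,y)g(y)\big].
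\]

Set $\lambda(\omega)=0$ for $\omega<0$. Lemma~\ref{le:mult} and Cauchy's estimate on discs of radius $1/R$ show that
\begin{equation}\label{eq:der}
|\partial_\omega^js_{z+\omega}(x,y)\,\psi_z(y)|\le CR^je^{-\lambda(\omega)(x-y)}
\end{equation}
for $\omega\ge-1/R$, $-2R-1\le y\le x$ and $j\le2$. On the support of $B_\omega$ we have $x-y'\ge R$ and $|\psi_z(y')/\psi_z(y)|\le e^{-2(y-y')}$. Since $\lambda\le1$, it follows that
\[
\|\partial_\omega B_\omega\|_2\le C|\kappa|R^{-1/2}\big(|\varphi'(\omega)|+Re^{-\lambda(\omega)R}\big).
\]
The integral of the bracket over $[-1/R,2R]$ is at most $C|\kappa|^2$. Thus $|U_1(x)|\le C|\kappa|^3R^{-1/2}$.

A solution of $\tau s=\zeta s$ satisfies $|s'(y)|\le C(1+|\zeta|)\sup_{[y-1,y]}|s|$. So for $\omega\le2R$ the estimate \eqref{eq:der} also holds for $\partial_ys$, with an extra factor $|\kappa|^2R$. Together with $|g'|\le C|\kappa||\psi_z|$ this gives $|\partial_\omega^jQ|\le C|\kappa|^2R^{1+j}$ for $j\le2$. Hence $|\check Q(t,y)|\le C|\kappa|^2R^4/(1+t^2)$, and $|U_2(x)|\le C|\kappa|^2R^4\delta$.
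\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}
By Theorem~\ref{th:uniq} and the bound $\|\rho\|_2\le2$ we may assume that $\delta$ is positive and small. Take $R=\delta^{-2/9}$, so that $\epsilon=2\delta^{1/9}\le1$.

For $f\in L^2(J)$ and $z\in\Gamma$,
\[
(H-z)^{-1}f=\psi_z\,G(0)\int_J\psi_z^+f\,dy-S_zf .
\]
Insert this into the Cauchy integral for $e^{-\sigma H}$ over $\Gamma$, with $0<\sigma\le1$, and apply $1_J\Pi A$. This operator only sees values on $(-\infty,c)$. There $S_zf$ is entire in $z$ and bounded inside $\Gamma$, so it does not contribute. We have $|G(0)|\,\|\psi_z^+\|_{L^2(J)}\le C/|\kappa|$ and $|dz|=2|\kappa|\,d\xi$ with $\xi=\Im\kappa$. Lemma~\ref{le:quant} therefore gives
\begin{equation}\label{eq:low}
\|1_J(\Pi A)e^{-\sigma H}1_J\|_2\le C\epsilon\int_\R|\kappa|^3e^{-\sigma\xi^2}d\xi\le C\epsilon\sigma^{-2}.
\end{equation}

As in \cite{SRH}, positivity controls the parts that have been cut off. Let $\Lambda=(H+M+1)^{1/2}$. From $(\rho^{(j)})^2\le\rho^{(j)}$ we get $\|\Lambda\rho\|_2=\|\rho\Lambda\|_2\le C$. Right multiplication by $\Lambda$ commutes with $L$, so
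\[
\int\|A(x,\cdot)\|_{H^1}^2\,dx\le\|A\Lambda\|_2^2\le C .
\]
For $u\in H^1$, the Fourier transform of $w=1_{(-\infty,x)}u$ is $|\xi|^{-1}$ times a function of norm at most $C\|u\|_{H^1}$ in $L^\infty+L^2$. Hence $\|(1-e^{\sigma\partial_x^2})w\|_{L^2}\le C\sigma^{1/4}\|u\|_{H^1}$. Since $\|e^{-\sigma H}-e^{\sigma\partial_x^2}\|\le C\sigma$, we conclude that
\[
\|(\Pi A)(1-e^{-\sigma H})\|_2\le C\sigma^{1/4}.
\]
Combining this with \eqref{eq:low} for $\sigma=\epsilon^{4/9}$ yields $\|\Pi A\|_{L^2(J\times J)}\le C\epsilon^{1/9}$. By reflection the same bound holds for the upper triangle, hence for $A$ and for $A^*=\varphi(-L)\rho$. Finally,
\[
\|\rho-A-A^*\|_2^2\le R^{-1}\big\||L|^{1/2}\rho\big\|_2^2\le R^{-1}\big(\|\Lambda\rho\|_2^2+\|\rho\Lambda\|_2^2\big)\le C\epsilon^2 .
\]
Altogether $\|\rho\|_{L^2(J\times J)}\le C\epsilon^{1/9}\le C\delta^{1/81}$. \qed

\section{Conclusions}
On the line, position measurements at all times identify every quantum state as soon as the energy is bounded below. This is not true for completely arbitrary potentials. A force that pushes outward on both sides with constant strength, however weak, makes some orthogonal states indistinguishable. For bounded potentials the local reconstruction error decays like a power of the noise level and of the inverse observation time.

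Several questions remain. We do not know the best exponent in Theorem~\ref{th:stab}, or whether the one-sided condition $\max(-V,0)=o(|x|)$ suffices in Theorem~\ref{th:sub}. We have also not treated other separated boundary conditions or time-dependent potentials. Periodic boundary conditions must be excluded, as the free states $e^{\pm ix}$ on the circle show.

\end{document}
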